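\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hE}{\widehat{E}}

\begin{document}
\title{On bimodules with Frobenius or coseparable comatrix corings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Separable bimodules have coseparable comatrix corings, Frobenius bimodules have Frobenius ones, and converses are known under faithful flatness. Here converses are given which need no additional hypothesis. A $(B,A)$-bimodule is shown to be Frobenius if and only if both its comatrix coring and its endomorphism ring extension are Frobenius. This is an instance of a theorem on adjunctions in an arbitrary 2-category. The condition on the endomorphism ring can be replaced by a condition on two trace ideals. The comatrix coring is coseparable if and only if the bimodule is separable over an epimorphic extension of $B$. The Frobenius analogue of this statement is proved for commutative $B$ and under two-sided flatness, and is shown to fail in general.
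\end{abstract}

\section{Introduction}
Let $M$ be a $(B,A)$-bimodule which is finitely generated and projective over $A$. It determines a ring extension $B\to S=\End_{-A}(M)$, Sweedler's coring $S\ot_BS$, and the comatrix coring $\cC=M^*\ot_BM$ of El Kaoutit and G\'omez-Torrecillas \cite{EG}. Brzezi\'nski and G\'omez-Torrecillas proved in \cite[Theorems 3.5 and 3.7]{BG} that
\[
\begin{array}{ccccc}
M\text{ separable}&\Rightarrow&\cC\text{ coseparable}&\Rightarrow&S\ot_BS\text{ coseparable},\\
M\text{ Frobenius}&\Rightarrow&\cC\text{ Frobenius}&\Rightarrow&S\ot_BS\text{ Frobenius}.
\end{array}
\]
They reversed the first line when $S$ is faithfully flat over $B$ on one side. To reverse the second they assumed in addition that ${}_BM$ is finitely generated projective and satisfies Willard's condition $\Hom_{S-}(M,S)\cong M^*$; see \cite[Corollaries 3.6 and 3.8]{BG}. The direct implications were later extended to base ring extensions of corings \cite{BEG} and to the quasi-Frobenius property \cite{Cas,CNV}. They cannot simply be reversed, as $B=\mathbb Z$, $M=A=\mathbb Q$ shows. On the other hand, a Frobenius bimodule need not satisfy the faithful flatness condition.

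In this paper all these hypotheses are replaced by necessary and sufficient conditions. The main result is that $M$ is Frobenius if and only if the coring $\cC$ and the extension $B\to S$ are both Frobenius. It is even enough that one of the two be Frobenius and the other self-dual as a bimodule. If $M$ is finitely generated projective on both sides, it follows that $M$ is Frobenius if and only if its two endomorphism ring extensions are. This is a converse of the endomorphism ring theorem which, unlike \cite[Theorem 2.8]{Kad}, does not assume Willard's condition. We also show that $M$ is Frobenius if and only if $\cC$ is Frobenius and $JM=M$ for the trace ideals $J$ of ${}_BM$ and $M^*_B$. As to separability, $\cC$ is coseparable if and only if $S\ot_BS$ is, if and only if $B\to S$ is a ring epimorphism followed by a split extension. This determines the rings $B$ over which the first line can be reversed for all faithful bimodules.

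Several ideas come from earlier work. Frobenius monads are related to ambidextrous adjunctions by M\"uger, Street and Lauda \cite{Mug,Str,Lau}, the point being that a Frobenius monad comes from \emph{some} such adjunction. Our question concerns a \emph{given} adjunction. In Section 3 we pass from $B$ to its dominion $T$ in $S$, which is the ring of colinear endomorphisms of $M$ used in \cite{EG,CDV}. Splittings of $T\to S$ are related to relative injectivity of Galois comodules in \cite{Brz3,Wis}, and Frobenius corings with a fixed comodule are studied in \cite[Section 6]{CDV}. Lemma~\ref{lem.int} and the criteria over $T$ which follow directly from it are close to these results. For Frobenius ring extensions, passage to the double centraliser goes back to Morita \cite{Mor} and Onodera \cite{Ono}. Coseparable comonads are related to semiseparable functors in \cite{AB}, and characterisations of Frobenius corings by their dual rings are collected in \cite{BCKK}.

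Section 2 contains the theorem on adjunctions and its consequences for bimodules. Section 3 describes the bimodules whose comatrix corings are coseparable or Frobenius, and ends with examples and a summary of the implications.
\medskip

\noindent{\bf Notation and preliminaries.} Rings are associative and unital, and a ring extension is any ring homomorphism. We write $\Hom_{-A}$ and $\Hom_{A-}$ for right and left linear maps, and $X^*$ and ${}^*X$ for the right and left duals of a bimodule $X$. Endomorphisms of left modules are multiplied by opposite composition. For an $A$-bimodule $X$, $X^A$ is the set of elements commuting with $A$. We call $X$ \emph{self-dual} if $X_A$ is finitely generated projective and $X\cong X^*$ as $A$-bimodules.

Throughout, $M$ is a $(B,A)$-bimodule such that $M_A$ has a finite dual basis $\{e_i,e_i^*\}$, and $\iota:B\to S=\End_{-A}(M)$ is the canonical map. We identify $S$ with $M\ot_AM^*$. For $m\in M$ and $\varphi\in M^*$ we write $m\varphi\in S$ for $m\ot\varphi$, and $\varphi m\in A$ for $\varphi(m)$. All products so formed are associative, and $\sum_ie_ie_i^*=1_S$. The \emph{comatrix coring} is $\cC=M^*\ot_BM$, with
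\[
\Delta(\varphi\ot m)=\sum_i\varphi\ot e_i\ot e_i^*\ot m,\qquad \eps(\varphi\ot m)=\varphi m .
\]
Sweedler's coring $S\ot_BS$ is the comatrix coring of ${}_BS_S$.

The bimodule $M$ is \emph{separable} if the evaluation $M\ot_A{}^*M\to B$ is a split epimorphism of bimodules. By \cite[Theorem 3.1]{Kad2} this holds if and only if $\iota$ is \emph{split}, that is, has a $B$-bimodule retraction. The bimodule $M$ is \emph{Frobenius} if ${}_BM$ is finitely generated projective and ${}^*M\cong M^*$ as $(A,B)$-bimodules. The extension $\iota$ is \emph{Frobenius} if ${}_BS_S$ is. Equivalently, there are a $B$-bimodule map $E:S\to B$ and $\sum x_\alpha\ot y_\alpha\in(S\ot_BS)^S$ with $\sum x_\alpha E(y_\alpha)=1=\sum E(x_\alpha)y_\alpha$.

A \emph{pre-cointegral} of an $A$-coring $\cC$ is an $A$-bimodule map $\gamma:\cC\ot_A\cC\to A$ such that
\[
\sum c_{(1)}\gamma(c_{(2)}\ot c')=\sum\gamma(c\ot c'_{(1)})c'_{(2)}\qquad(c,c'\in\cC).
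\]
The coring is \emph{coseparable} if and only if some pre-cointegral satisfies $\gamma\circ\Delta=\eps$ \cite{Brz1}. It is \emph{Frobenius} if and only if it has a \emph{reduced Frobenius system}, that is, a pre-cointegral $\gamma$ and $e\in\cC^A$ with $\gamma(c\ot e)=\eps(c)=\gamma(e\ot c)$ for all $c$ \cite{Brz2}.

Finally, a ring map $f:B\to B'$ is an epimorphism of rings if and only if $b'\ot1=1\ot b'$ in $B'\ot_BB'$ for all $b'\in B'$, if and only if $(B'/f(B))\ot_BB'=0$ \cite[XI.1]{Ste}.

\section{Frobenius pairs from monads and comonads}
In this section we work in an arbitrary 2-category. By the coherence theorem the results apply to bicategories as well. Horizontal composition is written as juxtaposition and vertical composition as $\circ$. An adjunction $F\dashv G$ consists of 2-cells $\eta:1\to GF$ and $\eps:FG\to1$ with $\eps F\circ F\eta=1_F$ and $G\eps\circ\eta G=1_G$. It gives a monad $S=GF$ with product $\mu=G\eps F$ and a comonad $C=FG$ with coproduct $\delta=F\eta G$.

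\begin{definition}[cf.\ \cite{Str}]\label{def.frob}
The monad $S$ is \emph{Frobenius} if there are $E:S\to1$ and $x:1\to SS$ such that
\[
\mu S\circ Sx=S\mu\circ xS,\qquad SE\circ x=\eta=ES\circ x .
\]
The comonad $C$ is \emph{Frobenius} if there are $e:1\to C$ and $\gamma:CC\to1$ such that
\[
C\gamma\circ\delta C=\gamma C\circ C\delta,\qquad\gamma\circ Ce=\eps=\gamma\circ eC .
\]
A 1-cell $X$ is \emph{self-adjoint} if $X\dashv X$.
\end{definition}

\begin{example}\label{ex.bim}
Consider the bicategory of bimodules, with juxtaposition given by the tensor product. Its adjunctions are the comatrix coring contexts of \cite{BG}. By \cite[Example 2.3 and Theorem 2.4]{BG}, $Y\dashv X$ if and only if $X$ is finitely generated projective on the right and $Y\cong X^*$. Thus self-adjoint means self-dual. The adjunction $M^*\dashv M$ has monad $S$ and comonad $\cC$, and Definition~\ref{def.frob} describes Frobenius extensions and reduced Frobenius systems.

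Furthermore, $M$ is a Frobenius bimodule if and only if $M\dashv M^*$. This means that there are a $B$-bimodule map $E:S\to B$ and $e=\sum_a\varphi_a\ot m_a\in\cC^A$ such that
\begin{equation}\label{eq.sys}
\sum_aE(m\varphi_a)m_a=m,\qquad\sum_a\varphi_aE(m_a\varphi)=\varphi\qquad(m\in M,\ \varphi\in M^*).
\end{equation}
\end{example}

Neither a Frobenius monad nor a Frobenius comonad forces an adjunction to be two-sided, as will be seen in Section 3. Together they do.

\begin{theorem}\label{thm.adj}
For an adjunction $F\dashv G$ in a 2-category, the following are equivalent.
\begin{enumerate}[(a)]
\item $G\dashv F$.
\item The monad $GF$ and the comonad $FG$ are both Frobenius.
\item The monad $GF$ is Frobenius and the 1-cell $FG$ is self-adjoint.
\item The comonad $FG$ is Frobenius and the 1-cell $GF$ is self-adjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Reversing the 2-cells interchanges the monad with the comonad. It preserves (a) and (b) and interchanges (c) with (d). It is therefore enough to treat (a), (b) and (c). The first two implications below are well known.

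(a)$\Rightarrow$(b). Let $e:1\to FG$ and $E:GF\to1$ be the unit and counit of $G\dashv F$, and put $x=GeF\circ\eta$. Then $\mu S\circ Sx$ and $S\mu\circ xS$ both equal $GeF$, and the triangle identities for $e$ and $E$ give $SE\circ x=\eta=ES\circ x$. The statement on the comonad is dual.

(b)$\Rightarrow$(c). The 2-cells $\delta\circ e$ and $\gamma$ are the unit and counit of an adjunction $C\dashv C$.

(c)$\Rightarrow$(a). Take $E$ and $x$ as in Definition~\ref{def.frob}, and define
\[
\xi=\eps FGF\circ Fx:F\to FGF,\qquad\xi'=GFG\eps\circ xG:G\to GFG .
\]
Then
\begin{equation}\label{eq.xi1}
G\xi=\mu S\circ Sx=S\mu\circ xS=\xi'F ,
\end{equation}
and the interchange law gives
\begin{equation}\label{eq.xi2}
\begin{aligned}
FE\circ\xi&=\eps F\circ F(SE\circ x)=\eps F\circ F\eta=1_F,\\
EG\circ\xi'&=G\eps\circ(ES\circ x)G=G\eps\circ\eta G=1_G .
\end{aligned}
\end{equation}
It remains to find $e:1\to C$ with $eF=\xi$ and $Ge=\xi'$. Indeed, \eqref{eq.xi2} will then be the triangle identities for $G\dashv F$.

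Let $u:1\to CC$ and $v:CC\to1$ be the unit and counit of any adjunction $C\dashv C$, so that $Cv\circ uC=1_C$. Define $e$ as the composite
\[
1\xrightarrow{\ u\ }CFG\xrightarrow{\ CF\xi'\ }CFGFG=CCC\xrightarrow{\ Cv\ }C .
\]
Then
\[
eF=CvF\circ CF\xi'F\circ uF=CvF\circ CC\xi\circ uF=CvF\circ uCF\circ\xi=\xi .
\]
Here the second equality is \eqref{eq.xi1}, the third is the interchange law, and the last is the triangle identity for $u$ and $v$. Consequently $GeF=G\xi=\xi'F$. Now any 2-cell $\theta:G\to Y$ is determined by $\theta F$, because
\[
\theta=\theta\circ G\eps\circ\eta G=Y\eps\circ\theta FG\circ\eta G .
\]
Hence $Ge=\xi'$, as required.
\end{proof}

In particular, an adjoint pair of functors between arbitrary categories is a Frobenius pair if and only if its monad and its comonad are Frobenius. For bimodules, Example~\ref{ex.bim} turns Theorem~\ref{thm.adj} into the following converse of \cite[Theorem 3.7(1)]{BG}. It assumes nothing about the left module ${}_BM$.

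\begin{corollary}\label{cor.main}
The following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is a Frobenius bimodule.
\item $B\to S$ is a Frobenius extension and $\cC$ is a Frobenius coring.
\item $B\to S$ is a Frobenius extension and $\cC$ is a self-dual $A$-bimodule.
\item $\cC$ is a Frobenius coring and $S$ is a self-dual $B$-bimodule.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor.end}
Let ${}_BM_A$ be finitely generated projective on both sides. Then $M$ is Frobenius if and only if $B\to\End_{-A}(M)$ and $A\to\End_{B-}(M)$ are both Frobenius extensions.
\end{corollary}
\begin{proof}
Necessity is the endomorphism ring theorem, that is, (a)$\Rightarrow$(b) of Corollary~\ref{cor.main} and its mirror image. For sufficiency put $R=\End_{B-}(M)$. The module ${}_A\cC$ is finitely generated projective, since ${}_AM^*$ and ${}_BM$ are. As $A$-bimodules,
\[
{}^*\cC\cong\Hom_{B-}(M,\Hom_{A-}(M^*,A))\cong R .
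\]
As $A\to R$ is Frobenius, $R$ is self-dual. Hence $\cC\cong R^*\cong R$ is self-dual, and Corollary~\ref{cor.main}(c) holds.
\end{proof}

In Theorem~\ref{thm.adj} it is not enough that both $GF$ and $FG$ be self-adjoint.

\begin{example}
Let $A=B$ be the path algebra, over a field $k$, of an oriented cycle with three vertices, modulo the paths of length three. It is self-injective. Its vertex idempotents $p_i$, $i\in\mathbb Z/3$, can be numbered so that $\Hom_k(Ap_i,k)\cong p_{i+1}A$, and $\dim p_iAp_j=1$ for all $i,j$. The bimodules $P_{ij}=Ap_i\ot_kp_jA$ are indecomposable and pairwise non-isomorphic, and
\[
P_{ij}^*\cong P_{j,i+1},\qquad{}^*P_{ij}\cong P_{j-1,i},\qquad P_{ij}\ot_AP_{rs}\cong P_{is}.
\]
Put $M=\bigoplus_iP_{i,-i}$. Then $M^*$ is the sum of the $P_{ij}$ with $i+j=1$, while ${}^*M$ is the sum of those with $i+j=-1$. Thus $M$ is not Frobenius. However, $S$ and $\cC$ are both isomorphic to the self-dual bimodule $\bigoplus_{i,j}P_{ij}$.
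\end{example}

\section{Bimodules of coseparable and Frobenius comatrix corings}
We now describe exactly what the comatrix coring alone says about $M$. This coring cannot distinguish $B$ from the following subring of $S$.

\begin{definition}[cf.\ \cite{Isb}]
The \emph{dominion} of $B$ in $S$ is
\[
T=\{t\in S\mid t\ot1=1\ot t\text{ in }S\ot_BS\}.
\]
We write $\cE$ for the set of $B$-bimodule maps $S\to T$.
\end{definition}

\begin{remark}\label{rem.dom}
We shall freely use the following standard facts. The set $T$ is a subring containing $\iota(B)$. Let $X$ be a right and $Y$ a left $S$-module, and let $x\in X$, $y\in Y$, $t\in T$. Applying $s\ot s'\mapsto xs\ot s'y$ to $t\ot1=1\ot t$ shows that
\[
xt\ot y=x\ot ty\quad\text{in }X\ot_BY .
\]
Thus $\cC$ and $S\ot_BS$ do not change when $B$ is replaced by a ring between $\iota(B)$ and $T$. Similarly, applying $s\ot s'\mapsto sf(s'y)$ shows that every $B$-linear map $f$ between left $S$-modules is $T$-linear. The same holds on the right, so every $E\in\cE$ is a $T$-bimodule map.

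If $\iota$ factors through a ring epimorphism $B\to B'$, then the image of $B'$ lies in $T$. If $\iota$ is a pure monomorphism of left or right $B$-modules, for instance if $S$ is faithfully flat on one side, then $T=\iota(B)$ (cf.\ \cite[Proposition 2.3]{CDV}). Indeed, in the left-hand case $S/\iota(B)\to(S/\iota(B))\ot_BS$ is injective and kills $T/\iota(B)$.
\end{remark}

\begin{lemma}\label{lem.int}
Identify $\cC\ot_A\cC$ with $M^*\ot_BS\ot_BM$. The formula
\[
\gamma_E(\varphi\ot s\ot m)=\varphi E(s)m
\]
defines a bijection $E\mapsto\gamma_E$ from $\cE$ to the set of pre-cointegrals of $\cC$. Moreover:
\begin{enumerate}[(1)]
\item $\gamma_E\circ\Delta=\eps$ if and only if $E(1)=1$.
\item For $e=\sum_a\varphi_a\ot m_a\in\cC^A$, the pair $(\gamma_E,e)$ is a reduced Frobenius system if and only if \eqref{eq.sys} holds.
\item If $E$ is surjective, then $B\to T$ is a ring epimorphism.
\end{enumerate}
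\end{lemma}
\begin{proof}
Given an $A$-bimodule map $\gamma:\cC\ot_A\cC\to A$, put
\[
E(s)=\sum_{i,j}e_i\gamma(e_i^*\ot s\ot e_j)e_j^* .
\]
This is the unique element of $S$ with $\varphi E(s)m=\gamma(\varphi\ot s\ot m)$ for all $\varphi$ and $m$. By uniqueness $E$ is $B$-bilinear. Hence the stated formula matches the maps $\gamma$ with the $B$-bimodule maps $E:S\to S$.

The pre-cointegral condition reads
\[
\varphi\ot E(s)m=\varphi E(s)\ot m\quad\text{in }\cC,\text{ for all }\varphi,s,m .
\]
It holds if $E(S)\subseteq T$, by Remark~\ref{rem.dom}. Conversely, take $\varphi=e_i^*$ and $m=e_j$, apply the map $\psi\ot n\mapsto e_i\psi\ot ne_j^*$ from $\cC$ to $S\ot_BS$, and sum over $i,j$. The result is $1\ot E(s)=E(s)\ot1$.

Assertions (1) and (2) follow because, for $c=\varphi\ot m$,
\[
\gamma_E(\Delta(c))=\varphi E(1)m,\quad\gamma_E(c\ot e)=\sum_a\varphi E(m\varphi_a)m_a,\quad\gamma_E(e\ot c)=\sum_a\varphi_aE(m_a\varphi)m .
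\]
For (3), choose $s$ with $E(s)=1$ and let $t\in T$. Applying $E\ot E$ to the equality $st\ot s=s\ot ts$ gives $t\ot1=1\ot t$ in $T\ot_BT$.
\end{proof}

\begin{theorem}\label{thm.cosep}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\cC$ is a coseparable $A$-coring.
\item $S\ot_BS$ is a coseparable $S$-coring.
\item ${}_TM_A$ is a separable bimodule.
\item $\iota$ is a ring epimorphism $B\to B'$ followed by a split extension $B'\to S$.
\end{enumerate}
The ring $B'$ in (d) is necessarily isomorphic to $T$. Furthermore, ${}_BM_A$ is separable if and only if $\cC$ is coseparable, ${}_BM$ is faithful, and $X\ot_BM\neq0$ for every non-zero right $B$-module $X$.
\end{theorem}
\begin{proof}
The bimodules ${}_BM_A$ and ${}_BS_S$ have the same $T$ and $\cE$. By Lemma~\ref{lem.int}(1), each of (a) and (b) says that some $E\in\cE$ has $E(1)=1$. Since such an $E$ is $T$-bilinear, this means that $T\to S$ is split, which is (c). It implies (d), with $B'=T$, by Lemma~\ref{lem.int}(3).

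If (d) holds, then $B'$ is identified with a subring of $T$, and the retraction $S\to B'$ is an element $E$ of $\cE$ with $E(1)=1$. This gives (a). Also $t=E(t)\in B'$ for all $t\in T$, so $B'=T$.

If ${}_BM_A$ is separable, then (d) holds with $B'=B$, the map $\iota$ is injective, and each $X$ embeds in $X\ot_BS=X\ot_BM\ot_AM^*$. Conversely, suppose that the three stated conditions hold. As $B\to T$ is an epimorphism,
\[
(T/\iota(B))\ot_BM\cong(T/\iota(B))\ot_BT\ot_TM=0 .
\]
Thus $B\to T$ is bijective, and ${}_BM_A$ is separable by (c).
\end{proof}

For the Frobenius property we need the trace ideals of ${}_BM$ and $M^*_B$,
\[
J_l=\sum_{f\in\Hom_{B-}(M,B)}f(M),\qquad J_r=\sum_{g\in\Hom_{-B}(M^*,B)}g(M^*).
\]
Both are two-sided ideals of $B$.

\begin{theorem}\label{thm.frob}
\begin{enumerate}[(1)]
\item $\cC$ is a Frobenius coring if and only if ${}_TM_A$ is a Frobenius bimodule. Likewise, $S\ot_BS$ is a Frobenius coring if and only if $T\to S$ is a Frobenius extension.
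\item ${}_BM_A$ is a Frobenius bimodule if and only if $\cC$ is a Frobenius coring and
\[
J_lM=M=J_rM .
\]
If ${}_BM$ is faithful or projective, the condition $J_lM=M$ may be omitted.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The elements of $\cE$ are the $T$-bimodule maps $S\to T$, and $\cC=M^*\ot_TM$. So the first assertion follows on comparing Lemma~\ref{lem.int}(2) with Example~\ref{ex.bim}. The second is the first applied to ${}_BS_S$.

(2) Suppose that $M$ is Frobenius, and take $E:S\to B$ as in \eqref{eq.sys}. Then $\cC$ is Frobenius by Lemma~\ref{lem.int}(2). The element $E(m\varphi)$ is left $B$-linear in $m$ and right $B$-linear in $\varphi$, so $E(S)\subseteq J_l\cap J_r$. By \eqref{eq.sys}, $M=E(S)M$, which gives both equalities.

Conversely, let $E\in\cE$ and $e\in\cC^A$ satisfy \eqref{eq.sys}. It suffices to lift $E$ to a $B$-bimodule map $\hE:S\to B$ with $\iota\circ\hE=E$. Multiplying the identities \eqref{eq.sys} by the dual basis gives
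\begin{equation}\label{eq.one}
\sum_\alpha x_\alpha E(y_\alpha)=1=\sum_\alpha E(x_\alpha)y_\alpha,\qquad\alpha=(i,a),\quad x_\alpha=e_i\varphi_a,\quad y_\alpha=m_ae_i^* .
\end{equation}

We first locate the image of $E$. For $g\in\Hom_{-B}(M^*,B)$, the map $\iota\circ g:M^*\to S$ is right $T$-linear by Remark~\ref{rem.dom}. Hence $\iota(J_r)T\subseteq\iota(J_r)$. From $J_rM=M$ we get $\iota(J_r)S=S$, and therefore
\[
E(S)=\iota(J_r)E(S)\subseteq\iota(J_r)\subseteq\iota(B).
\]
If ${}_BM$ is faithful, then $\iota$ is injective and the proof is complete. If ${}_BM$ is projective, then $J_lM=M$ holds automatically. So we may now assume both equalities.

Put $K=\ker\iota$ and $J=J_l\cap J_r$. The ideal $K$ annihilates $M$ and $M^*$, so $KJ_l=0=J_rK$, and thus $KJ=0=JK$. Since $J_rJ_l\subseteq J$, we have $JM=M$ and $\iota(J)S=S$. It follows that
\[
E(S)=\iota(J)E(S)\subseteq\iota(J)\iota(B)=\iota(J).
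\]
As $JK=0$, the ideal $J$ is a right $\iota(B)$-module by $j\cdot\iota(b)=jb$. Define
\[
\hE\Big(\sum_k\iota(j_k)s_k\Big)=\sum_kj_k\cdot E(s_k)\qquad(j_k\in J,\ s_k\in S).
\]
To see that this is well defined, suppose that $\sum_k\iota(j_k)s_k=0$, and put $z_\alpha=\sum_kj_k\cdot E(s_kx_\alpha)$. Then $\iota(z_\alpha)=E(\sum_k\iota(j_k)s_kx_\alpha)=0$, so $z_\alpha\in J\cap K$. By \eqref{eq.one} and the right $T$-linearity of $E$, we have $E(s_k)=\sum_\alpha E(s_kx_\alpha)E(y_\alpha)$. Therefore
\[
\sum_kj_k\cdot E(s_k)=\sum_\alpha z_\alpha\cdot E(y_\alpha)\in KJ=0,
\]
where we used $E(y_\alpha)\in\iota(J)$. By its definition $\hE$ is $B$-bilinear and satisfies $\iota\circ\hE=E$. Thus $M$ is Frobenius.
\end{proof}

By Theorem~\ref{thm.frob}(1) and Remark~\ref{rem.dom}, one-sided purity of $\iota$ already ensures that $M$ is Frobenius whenever $\cC$ is. For this implication, flatness, the projectivity of ${}_BM$ and Willard's condition can all be dropped from \cite[Corollary 3.8]{BG}. A condition on the side of $A$ is needed only to pass from $S\ot_BS$ to $\cC$.

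\begin{corollary}\label{cor.swe}
\begin{enumerate}[(1)]
\item $\cC$ is a Frobenius coring if and only if $S\ot_BS$ is a Frobenius coring and $\cC$ is a self-dual $A$-bimodule.
\item Fix $M_A$. The implication ``$S\ot_BS$ Frobenius $\Rightarrow$ $\cC$ Frobenius'' holds for all ring extensions $B\to S$ if and only if the trace ideal $M^*M$ of $M_A$ is generated by a central idempotent of $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Apply Corollary~\ref{cor.main} to ${}_TM_A$ and use Theorem~\ref{thm.frob}(1).

(2) Suppose that the implication holds, and take $B=S$. The trivial coring $S\ot_SS$ is Frobenius, so there are $E$ and $e$ satisfying \eqref{eq.sys}. Here $E$ is multiplication by a central element $z$ of $S$. The element $c=\sum_a\varphi_azm_a\in M^*M$ is the image of $e$ under an $A$-bimodule map, so it is central. By \eqref{eq.sys}, $mc=m$ for all $m$. Hence $c$ is an idempotent which generates $M^*M$.

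Conversely, let $c=\sum_k\psi_kn_k$, with $\psi_k\in M^*$ and $n_k\in M$, be a central idempotent generating $M^*M$. Then $c$ acts as the identity on $M$ and $M^*$. If $S\ot_BS$ is Frobenius, then $T\to S$ has a Frobenius system consisting of $E\in\cE$ and $w=\sum x_\alpha\ot y_\alpha\in(S\ot_BS)^S$. Put $e=\sum_k\psi_kwn_k\in\cC$. For $a\in A$,
\[
ae=cae=\sum_{k,l}\psi_l(n_la\psi_k)wn_k=\sum_{k,l}\psi_lw(n_la\psi_k)n_k=eac=ea .
\]
Moreover
\[
\sum_{k,\alpha}E(m\psi_kx_\alpha)y_\alpha n_k=mc=m,\qquad\sum_{k,\alpha}\psi_kx_\alpha E(y_\alpha n_k\varphi)=c\varphi=\varphi .
\]
So $\cC$ is Frobenius by Lemma~\ref{lem.int}(2).
\end{proof}

For example, let $A$ be the algebra of triangular $2\times2$ matrices over a field $k$, let $M_A$ be its simple projective module, and let $B=k$. Then $B\to S$ is an isomorphism, but $\cC$ is not Frobenius.

Theorem~\ref{thm.cosep} suggests that Frobenius comatrix corings should also arise from ring epimorphisms. This is so in two important cases.

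\begin{theorem}\label{thm.epi}
If $\iota$ factors through a ring epimorphism $B\to B'$ such that ${}_{B'}M_A$ is Frobenius, then $\cC$ is Frobenius. The converse holds in each of the following cases.
\begin{enumerate}[(1)]
\item $B$ is commutative. Then $T$ is commutative and one can take $B'=T$.
\item Both ${}_BM$ and $M^*_B$ are flat.
\end{enumerate}
\end{theorem}
\begin{proof}
The image of $B'$ lies in $T$, so $\cC=M^*\ot_{B'}M$, and the first assertion follows. For the converse, take $E\in\cE$ and $e$ satisfying \eqref{eq.sys}. Then $I=E(S)$ is an ideal of $T$, and $IS=S=SI$ by \eqref{eq.one}.

(1) Left multiplication on $S$ by an element of $\iota(B)$ is left $B$-linear, hence left $T$-linear. So $T$ commutes with $\iota(B)$. Now the same argument applies to left multiplication by an element of $T$, and shows that $T$ is commutative. The module ${}_TS$ is finitely generated, because $T\to S$ is Frobenius. Since $IS=S$, Nakayama's lemma gives $z\in I$ with $(1-z)S=0$. Thus $I=T$, and $B\to T$ is an epimorphism by Lemma~\ref{lem.int}(3).

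(2) Put $B'=\iota(B)+I$. Since $E$ takes its values in $B'$, the bimodule ${}_{B'}M_A$ is Frobenius. We must show that $Q\ot_BB'=0$, where $Q=B'/\iota(B)$. Note that $I$ and $Q$ are quotients of the $B$-bimodule $S$. Also, ${}_BS$ and $S_B$ are flat, being direct summands of finite powers of $M$ and $M^*$.

The map $Q\ot_BS\to(S/\iota(B))\ot_BS$ is injective by flatness. It is zero, because $t\ot s=1\ot ts$ for $t\in B'$. Hence $Q\ot_BS=0$, and so $Q\ot_BI=0$.

The map $S\ot_B(B'/I)\to S\ot_B(S/I)$ is also injective. It is zero, because for $t\in B'$ equation \eqref{eq.one} gives
\[
s\ot t=st\ot1=\sum_\alpha stx_\alpha\ot E(y_\alpha)\quad\text{in }S\ot_BS .
\]
Hence $S\ot_B(B'/I)=0$, and so $Q\ot_B(B'/I)=0$. Right exactness now gives $Q\ot_BB'=0$.
\end{proof}

A ring $B$ is called \emph{saturated} if every injective ring epimorphism with domain $B$ is surjective. In the next statement $A$ ranges over all rings.

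\begin{corollary}\label{cor.sat}
\begin{enumerate}[(1)]
\item A ring $B$ is saturated if and only if every ${}_BM_A$ which is faithful over $B$ and has a coseparable comatrix coring is separable.
\item A commutative ring $B$ is saturated if and only if every ${}_BM_A$ which is faithful over $B$ and has a Frobenius comatrix coring is Frobenius.
\item Let $B$ be commutative, and let ${}_BM$ be faithful and finitely generated. Then $M$ is separable if and only if $\cC$ is coseparable, and $M$ is Frobenius if and only if $\cC$ is Frobenius.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $\cC$ is coseparable, or that $\cC$ is Frobenius and $B$ is commutative. Then $M$ has the corresponding property over $T$, and $B\to T$ is an epimorphism, by Theorems~\ref{thm.cosep} and~\ref{thm.epi}. If ${}_BM$ is faithful and $B$ is saturated, then $B\cong T$. This proves ``only if'' in (1) and (2).

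In (3), $T$ is commutative, as in the proof of Theorem~\ref{thm.epi}(1). In both cases some $E\in\cE$ is surjective, so ${}_BT$ is a quotient of the finitely generated module ${}_BS$. A finite epimorphism of commutative rings is surjective, so again $B\cong T$.

Finally, let $B\subsetneq A$ be a ring epimorphism and take $M=A$. Then $S=T=A$, and $\cC\cong A$ is coseparable and Frobenius. The image of any $B$-bimodule map $A\to B$ is an ideal of $A$ by Remark~\ref{rem.dom}, and it is a proper ideal. So $\iota$ is not split, and \eqref{eq.one} cannot hold for such a map. Thus $M$ is neither separable nor Frobenius.
\end{proof}

The following example shows that one-sided flatness is not enough in Theorem~\ref{thm.epi}, and that commutativity cannot be omitted from Corollary~\ref{cor.sat}(2).

\begin{example}\label{ex.counter}
Let $A=k$ be a field and $M=k^3$, with standard basis $v_1,v_2,v_3$. Then $S=M_3(k)$, with matrix units $u_{ij}$. Let $B$ be either of the subalgebras
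\[
B_1=\mathrm{span}\{1,u_{22},u_{21},u_{31}\},\qquad B_2=\mathrm{span}\{1,u_{32},u_{21},u_{31}\}.
\]
Each has centraliser $\Lambda=k\oplus ku_{31}\cong k[z]/(z^2)$ in $S$. The linear forms on $\cC$ are the maps $\varphi\ot m\mapsto\varphi\lambda m$ with $\lambda\in\Lambda$. So $\cC$ is the dual coalgebra of the Frobenius algebra $\Lambda$, and is a Frobenius coring.

As in the proof of Lemma~\ref{lem.int}, $t\in T$ if and only if $\varphi t\ot m=\varphi\ot tm$ for all $\varphi$ and $m$. This means that $t$ commutes with $\Lambda$, so
\[
T=\mathrm{span}\{1,u_{22},u_{21},u_{32},u_{31}\}.
\]
Let $k_2$ denote $k$, with $T$ acting on either side through the character $t\mapsto t_{22}$. In both cases $T/B\cong k_2$ as a right $B$-module. Thus $(T/B)\ot_BT$ maps onto $k_2\ot_Bk_2\neq0$, and $B\to T$ is not an epimorphism.

A Frobenius $(B,k)$-bimodule is projective and injective as a left $B$-module. The module ${}_{B_1}M\cong B_1(1-u_{22})$ is projective. It is not injective, since it is indecomposable and its socle contains $kv_2\oplus kv_3$. The algebra $B_2$ is local of dimension four, so ${}_{B_2}M$ is not projective. Hence ${}_BM_k$ is not Frobenius in either case.

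Suppose that $M$ were Frobenius over an epimorphic extension of $B$. It would then be Frobenius over the image of that extension in $T$, which is again epimorphic over $B$. This image is $B$ or $T$ by dimension, and both possibilities have been excluded.

Note that $B_2$ is saturated. Indeed, it is local with nilpotent radical, so tensor products of non-zero $B_2$-modules are non-zero. Note also that ${}_TM_k$ is a faithful Frobenius bimodule with $k_2\ot_TM=0$, because $M=T(1-u_{22})v_1$. The extension $T\to S$ is thus not pure on the left, nor, by a symmetric argument, on the right. So Corollary~\ref{cor.main} and Theorem~\ref{thm.frob} apply to Frobenius bimodules which no converse based on faithful flatness or purity can reach.
\end{example}

\begin{remark}
The results can be collected in two diagrams. Double arrows hold always. The label of a single arrow is a condition which is necessary for its target and, together with its source, sufficient. For separability, Theorem~\ref{thm.cosep} gives
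\[
\xymatrix@C=6em@R=3em{
M\hbox{ separable}\ar@<1ex>@{=>}[r]\ar@{<=>}[d]&\cC\hbox{ coseparable}\ar@<1ex>[l]^-{B\to T\text{ bijective}}\ar@{<=>}[d]\\
B\to S\hbox{ split}\ar@<1ex>@{=>}[r]&S\ot_BS\hbox{ coseparable}\ar@<1ex>[l]^-{B\to T\text{ bijective}}
}
\]
For the Frobenius property, Corollary~\ref{cor.main}, Theorem~\ref{thm.frob} and Corollary~\ref{cor.swe} give
\[
\xymatrix@C=6em@R=4em{
M\hbox{ Frobenius}\ar@<1ex>@{=>}[r]\ar@<1ex>@{=>}[d]&\cC\hbox{ Frobenius}\ar@<1ex>[l]^-{J_lM=M=J_rM}\ar@<1ex>@{=>}[d]\\
B\to S\hbox{ Frobenius}\ar@<1ex>@{=>}[r]\ar@<1ex>[u]^-{\cC\text{ self-dual}}&S\ot_BS\hbox{ Frobenius}\ar@<1ex>[l]^-{J_lM=M=J_rM}\ar@<1ex>[u]^-{\cC\text{ self-dual}}
}
\]
The bottom row is Theorem~\ref{thm.frob}(2) for ${}_BS_S$. Here one uses that ${}_BS$ and $S_B$ have trace ideals $J_l$ and $J_r$, and that $JS=S$ is equivalent to $JM=M$ for an ideal $J$ of $B$. The upper left corner of the second diagram is the conjunction of its two neighbours.

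These criteria apply to every individual bimodule. We do not know an intrinsic description of the non-commutative rings $B$ over which \emph{all} faithful bimodules with Frobenius comatrix corings are Frobenius. Being saturated is necessary, by the proof of Corollary~\ref{cor.sat}, and is not sufficient, by Example~\ref{ex.counter}.
\end{remark}

\end{document}
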